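\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Dk}{\Delta_\mu^{(k)}}
\newcommand{\Rk}{\mathscr{R}_h^{(k)}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\bf\large A Short Proof of the $L^p$-Boundedness of the Covariant Riesz Transform\\
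on Differential Forms for $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary: 58J35; Secondary: 42B20, 47A35.}
\footnotetext{{\it Keywords and phrases}. Covariant Riesz transform, Poisson semigroup, filling scheme, Kato class, Calder\'on--Zygmund inequality.}}

\begin{abstract}\noindent
Cheng, Thalmaier and Wang showed that the covariant Riesz transform
\[
\nabla(\Dk+\sigma)^{-1/2}
\]
on a complete weighted manifold is bounded on $L^p$, $p>2$, under four hypotheses: local volume doubling, a heat kernel upper bound, a Kato-type lower curvature bound, and a gradient estimate for the heat semigroup on forms. We give a short proof which needs only the last two, and whose constants do not involve the dimension. It rests on the filling scheme of ergodic theory, obtained here from Banach's fixed point theorem. No kernel estimate, covering lemma or Littlewood--Paley inequality is used. We also derive the gradient estimate from curvature bounds by a Bochner argument. This recovers the range $p>2$ of the conjecture of Baumgarth, Devyver and G\"uneysu, and the weighted Calder\'on--Zygmund inequality.
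\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $m$, with Levi-Civita connection $\nabla$ and non-negative Laplacian $\Delta$. The question of when the Riesz transform $\nabla\Delta^{-1/2}$ is bounded on $L^p$ goes back to Strichartz \cite{Str}. Answers were given under curvature conditions in \cite{Bakry} and under heat kernel conditions in \cite{CD99,ACDH}. For $1<p\leqslant2$, boundedness is now known on every complete manifold \cite{CJLL}.

This paper concerns the analogous operator on $k$-forms, the covariant Riesz transform
\[
\T^{(k)}_\sigma:=\nabla(\Delta^{(k)}+\sigma)^{-1/2},\qquad \sigma>0,
\]
where $\Delta^{(k)}$ is the Hodge Laplacian. The range $1<p\leqslant2$ was treated in \cite{ThW,BDG,CTW1}. Baumgarth, Devyver and G\"uneysu predicted the following for all exponents.

\paragraph{Conjecture \cite{BDG}.}
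\emph{If $\Riem$ and $\nabla\Riem$ are bounded, then $\T^{(k)}_\sigma$ is bounded on $L^p$ for all $k$, all $p\in(1,\infty)$ and all large $\sigma$. The threshold for $\sigma$ depends only on $m$ and the curvature bounds, and the norm depends only on these, $p$ and $\sigma$.}

\medskip
Cheng, Thalmaier and Wang \cite{CTW} settled the case $p>2$ by means of a general criterion on weighted manifolds. Their proof establishes Gaussian bounds for the heat kernel on forms and for its gradient, as well as Davies--Gaffney estimates. It then localizes to unit balls and checks the hypotheses of the maximal function theorem of \cite{ACDH}. Han and Wang \cite{HW} later treated unweighted manifolds assuming only that $\Riem$ is bounded, using H\"older estimates in harmonic coordinates and singular integral theory. For functions, Chen, Duong, Li and Yan \cite{CDLY} recently proved a conjecture from \cite{CD03}: the estimate $|\nabla\e^{-t\Delta}f|^2\leqslant C_0\,\e^{-t\Delta}|\nabla f|^2$ alone makes $\nabla\Delta^{-1/2}$ bounded for $p>2$. They combine a weighted Rellich identity, Littlewood--Paley--Stein inequalities, Stein's maximal theorem, a stopping time lemma and interpolation.

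Our aim is to prove the criterion of \cite{CTW} without any of these tools. As in that paper, we fix $h\in C^2(M)$ and $\mu:=\e^h\vol$, and we consider
\[
\T^{(k)}_{\mu,\sigma}:=\nabla(\Dk+\sigma)^{-1/2},\qquad \Dk:=\delta_\mu\dd+\dd\delta_\mu,
\]
where $\delta_\mu$ is the adjoint of $\dd$ in $L^2(\mu)$. We write $\Delta_\mu:=\Delta_\mu^{(0)}$.

The idea is as follows. Let $S$ be the scalar Poisson operator at a small fixed time. Given $f\geqslant0$ and $\lambda>0$, solve
\[
v=(f+Sv-\lambda)_+ .
\]
The function $v$ does two jobs. First, $v(x)/\lambda$ is a number of steps after which the averages of the iterates $S^jf(x)$ are at most $2\lambda$. It replaces the radius of a Whitney ball. Second, the equation bounds $Sv$ on the set $\{v=0\}$. By the symmetry of $S$, this replaces all off-diagonal estimates. Together these facts give an inequality for the distribution function of the Riesz transform, and the theorem follows by integrating it in $\lambda$.

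Several ingredients are borrowed. The equation for $v$ is the filling scheme of Chacon and Ornstein \cite{CO}; see also \cite{Krengel}. Its continuous-time version is the obstacle problem which Ouyang, Spector and Stockdale \cite{OSS}, and then Chen, Jiang, Li and Li \cite{CJLL}, used to prove weak type $(1,1)$ bounds for Riesz transforms. Splitting a Riesz transform into a smoothed part and a remainder is the strategy of \cite{ACDH}. The passage from heat to Poisson gradient estimates, and the comparison of Poisson operators at different times, appear for functions in \cite{CDLY}, which is the closest earlier work. What we believe to be new is the use of $v$ described above, which leads to \eqref{level}.

Section \ref{s2} states the results. Section \ref{s3} proves the criterion, and Section \ref{s4} verifies its hypotheses under curvature conditions.

\section{Main results and consequences}\label{s2}

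All integrals over $M$ and all $L^p$-norms refer to $\mu$. Let $\Omega_0^{(k)}$ be the space of smooth compactly supported $k$-forms. The self-adjoint realization of $\Dk$ is the Friedrichs extension from $\Omega_0^{(k)}$, so this space is a form core. Put $P_t^{(k)}:=\e^{-t\Dk}$ and $P_t:=\e^{-t\Delta_\mu}$. The operator $P_t$ has a symmetric non-negative kernel, and $P_t1\leqslant1$.

\begin{definition}
The \emph{Kato data} of a Borel function $V\geqslant0$ is the function
\[
t\mapsto\sup_{x\in M}\int_0^tP_sV(x)\,\dd s .
\]
We write $V\in\hat{\mathcal K}$ (contractive Dynkin class) if its limit as $t\downarrow0$ is less than $1$, and $V\in\mathcal K$ (Kato class) if this limit is $0$.
\end{definition}

The Weitzenb\"ock formula reads $\Dk=\square_\mu+\Rk$. Here $\square_\mu:=\nabla_\mu^*\nabla$ is the weighted Bochner Laplacian and $\Rk$ is a field of symmetric endomorphisms. For instance, $\mathscr R_h^{(0)}=0$ and $\mathscr R_h^{(1)}=\Ric_h:=\Ric-\Hess h$. Our hypothesis is the following.

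\begin{enumerate}
\item[\bf(A)] There are $A>0$ and $V_k\in\hat{\mathcal K}$ such that, for all $\eta\in\Omega_0^{(k)}$ and $t>0$,
\begin{align}
&\langle\Rk\eta,\eta\rangle\geqslant-V_k|\eta|^2,\tag{\bf Kato}\label{Kato}\\
&|\nabla P_t^{(k)}\eta|\leqslant\e^{A+At}\min\Big\{t^{-1/2}(P_t|\eta|^2)^{1/2},\ (P_t|\nabla\eta|^2)^{1/2}+(P_t|\eta|^2)^{1/2}\Big\}.\tag{\bf GE}\label{GE}
\end{align}
\end{enumerate}

\begin{theorem}\label{main}
Suppose that {\bf(A)} holds, and let $p\in(2,\infty)$. Then
\[
\sup_{\sigma\geqslant A+1}\big\|\T^{(k)}_{\mu,\sigma}\big\|_{p\to p}\leqslant B,
\]
where $B<\infty$ depends only on $p$, $A$ and the Kato data of $V_k$.
\end{theorem}

This contains the main theorem of \cite{CTW}, with $\sigma_0=A+1$. There, local volume doubling and an on-diagonal heat kernel bound are assumed in addition, and $B$ may also depend on $m$.

We next give curvature conditions which imply {\bf(A)}. They involve third derivatives of $h$, so for this part $h\in C^3(M)$. Let $R^{(k)}$ be the curvature of the bundle $\Lambda^kT^*M$ and $(e_i)$ an orthonormal frame. The Ricci identity gives (cf.\ \cite[Proposition 2.15]{DT})
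\begin{equation}\label{comm}
\nabla\Dk\eta=(\square_\mu+\mathscr S)\nabla\eta+\mathscr B\eta,
\end{equation}
where, for $\zeta\in T^*M\otimes\Lambda^kT^*M$ and $X\in TM$,
\begin{align*}
(\mathscr S\zeta)(X)&:=\zeta(\Ric_hX)-2\sum_iR^{(k)}(X,e_i)\zeta(e_i)+\Rk\zeta(X),\\
(\mathscr B\eta)(X)&:=\sum_i(\nabla_{e_i}R^{(k)})(e_i,X)\eta+R^{(k)}(\nabla h,X)\eta+(\nabla_X\Rk)\eta .
\end{align*}

\begin{enumerate}
\item[\bf(C)] There is $U\in\mathcal K$ such that $\Rk\geqslant-U$ and $\mathscr S\geqslant-U$ as quadratic forms, and $|\mathscr B|\leqslant U$.
\end{enumerate}

\begin{theorem}\label{curv}
Suppose that {\bf(C)} holds. There is $\sigma_0>0$, depending only on the Kato data of $U$, such that for every $p\in(2,\infty)$
\[
\sup_{\sigma\geqslant\sigma_0}\big\|\T^{(k)}_{\mu,\sigma}\big\|_{p\to p}\leqslant B,
\]
where $B<\infty$ depends only on $p$ and the Kato data of $U$. If {\bf(C)} holds for $k=1$, then $\Hess(\Delta_\mu+\sigma)^{-1}$ is bounded on $L^p(\mu)$ for these $p$ and $\sigma$, and
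\begin{equation}\label{CZ}
\|\Hess f\|_p\leqslant C\big(\|f\|_p+\|\Delta_\mu f\|_p\big),\qquad f\in C_0^\infty(M).
\end{equation}
\end{theorem}

The curvature hypothesis of \cite{CTW} consists of a curvature-dimension inequality, which implies $\Ric_h\geqslant-K_0$, and of a bound $K\in\mathcal K$ on the other tensors in \eqref{comm}. It yields {\bf(C)} with $U=K_0+3K$. If $h=0$ and $\Riem$, $\nabla\Riem$ are bounded, then $U$ can be taken constant, and Theorem \ref{curv} is the case $p>2$ of the conjecture.

\section{Proof of the Main Theorem}\label{s3}

Pointwise inequalities are meant $\mu$-almost everywhere. Apart from the spectral theorem and the subordination formula, we use only the following standard facts on Schr\"odinger semigroups; see \cite[Section 3]{SV} and \cite[Chapters VI, VII and IX]{Gun}.

\begin{lemma}[\cite{SV,Gun}]\label{known}
Let $V\in\hat{\mathcal K}$ and $P_t^V:=\e^{-t(\Delta_\mu-V)}$. There are $\kappa\in(0,1)$ and $c\geqslant1$, depending only on the Kato data of $V$, such that
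\begin{align}
&\int Vf^2\,\dd\mu\leqslant\kappa\|\nabla f\|_2^2+c\|f\|_2^2,\qquad f\in W^{1,2}(\mu),\label{form}\\
&\|P_t^V\|_{p\to p}\leqslant c\,\e^{ct},\qquad 1\leqslant p\leqslant\infty,\ t>0.\label{khas}
\end{align}
If $\Rk\geqslant-V$, then $|P_t^{(k)}\eta|\leqslant P_t^V|\eta|$ for every square-integrable $k$-form $\eta$.
\end{lemma}

\subsection{Poisson semigroup estimates}

Assume {\bf(A)}, fix $p\in(2,\infty)$, and take $\kappa,c$ from Lemma \ref{known} with $V=V_k$. Write
\[
\cE(\eta):=|\eta|^2+|\nabla\eta|^2,\qquad b:=\frac{1+c}{1-\kappa}.
\]
For $\eta\in\Omega_0^{(k)}$, the Weitzenb\"ock formula, \eqref{Kato}, \eqref{form} and $|\nabla|\eta||\leqslant|\nabla\eta|$ give
$(1-\kappa)\|\nabla\eta\|_2^2\leqslant\|(\Dk)^{1/2}\eta\|_2^2+c\|\eta\|_2^2$. Hence
\begin{equation}\label{L2}
\int\cE(\eta)\,\dd\mu\leqslant b\,\big\|(\Dk+1)^{1/2}\eta\big\|_2^2 .
\end{equation}
By density, \eqref{L2} and the second bound in \eqref{GE} hold on the whole form domain of $\Dk$, and the first bound in \eqref{GE} holds on $L^2$.

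Now fix $\sigma\geqslant\sigma_1:=1+\max\{A,c\}$ and $\ve>0$, and define
\[
L:=\Dk+\sigma,\qquad Q:=\e^{-\ve\sqrt L},\qquad S:=\e^{-\ve\sqrt{\Delta_\mu+1}},\qquad G:=\ve\sum_{j\geqslant1}Q^j .
\]
Thus $G$ is a Riemann sum for $L^{-1/2}=\int_0^\infty\e^{-s\sqrt L}\,\dd s$. For $j\geqslant1$, the subordination formula reads
\begin{equation}\label{sub}
Q^j=\int_0^\infty\e^{-\sigma t}P_t^{(k)}\,\varrho_j(\dd t),\qquad
S^j=\int_0^\infty\e^{-t}P_t\,\varrho_j(\dd t),\qquad
\varrho_j(\dd t):=\frac{j\ve\,\e^{-(j\ve)^2/4t}}{2\sqrt\pi\,t^{3/2}}\,\dd t .
\end{equation}
The $\varrho_j$ are probability measures with
\[
\int_0^\infty\e^{-t}\varrho_j(\dd t)=\e^{-j\ve},\qquad
\int_0^\infty t^{-1}\varrho_j(\dd t)=\frac2{(j\ve)^2},\qquad
\varrho_j\leqslant j\varrho_1 .
\]
So $S$ has a symmetric non-negative kernel, its norm on every $L^r$, $1\leqslant r\leqslant\infty$, is at most $\e^{-\ve}$, and $S^jf\leqslant jSf$ for $f\geqslant0$.

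\begin{lemma}\label{poisson}
Let $\beta$ be a $k$-form in $L^2\cap L^p$ and $w:=G\beta$. Then
\begin{equation}\label{norms}
\int\cE(w)\,\dd\mu\leqslant b\|\beta\|_2^2,\qquad \|w\|_p\leqslant c\|\beta\|_p,\qquad \|\nabla w\|_p<\infty,
\end{equation}
and for all integers $j\geqslant0$,
\begin{align}
|\nabla Q^jw|^2&\leqslant2\e^{2A}\,S^j\cE(w),\label{smooth}\\
|\nabla(w-Q^jw)|^2&\leqslant8\e^{2A}\,j\,S|\beta|^2 .\label{rest}
\end{align}
\end{lemma}

\begin{proof}
We have $\sqrt L\,G=\phi(\ve\sqrt L)$ with $\phi(s):=s/(\e^s-1)\in(0,1)$. Thus $w$ lies in the form domain, and \eqref{L2} gives the first claim in \eqref{norms}. Lemma \ref{known} and \eqref{sub} give $\|Q^j\|_{p\to p}\leqslant c\,\e^{-j\ve}$, and summing over $j$ proves the second.

Inequalities \eqref{smooth} and \eqref{rest} are trivial for $j=0$. Let $j\geqslant1$. Insert the second bound of \eqref{GE} into \eqref{sub} and use $\sigma\geqslant A+1$. This gives
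\[
|\nabla Q^jw|\leqslant\sqrt2\,\e^A\int_0^\infty\big(\e^{-t}P_t\cE(w)\big)^{1/2}\varrho_j(\dd t),
\]
and \eqref{smooth} follows from Jensen's inequality. In the same way, the first bound of \eqref{GE} and the Cauchy--Schwarz inequality give, for any $\eta\in L^2$,
\begin{equation}\label{one}
|\nabla Q^j\eta|\leqslant\e^A\int_0^\infty t^{-1/2}\big(\e^{-t}P_t|\eta|^2\big)^{1/2}\varrho_j(\dd t)
\leqslant\frac{\sqrt2\,\e^A}{j\ve}\big(S^j|\eta|^2\big)^{1/2}
\leqslant\frac{\sqrt2\,\e^A}{\ve\sqrt j}\big(S|\eta|^2\big)^{1/2}.
\end{equation}
Since $w-Q^jw=\ve\sum_{i=1}^jQ^i\beta$ and $\sum_{i=1}^ji^{-1/2}\leqslant2\sqrt j$, we obtain \eqref{rest}. Finally, $w=Q(\ve\beta+w)$ with $\ve\beta+w\in L^2\cap L^p$. As $S$ is bounded on $L^{p/2}$, \eqref{one} shows that $\nabla w\in L^p$.
\end{proof}

\subsection{The filling scheme}

For $f\geqslant0$, put $\cA_nf:=\frac1n\sum_{j=0}^{n-1}S^jf$ and $f^*:=\sup_{n\geqslant1}\cA_nf$. Note that $f\leqslant f^*$. The next lemma is classical \cite{CO,Krengel}, and its last assertion is Hopf's maximal inequality \cite{Hopf}. The proof is very short here because $S$ is a strict contraction.

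\begin{lemma}\label{fill}
Let $0\leqslant f\in L^1$ and $\lambda>0$. There are non-negative $v,\nu\in L^1$ such that
\begin{enumerate}
\item[\rm(i)] $\nu\leqslant\lambda$ and $\int\nu\,\dd\mu\leqslant\int f\,\dd\mu$;
\item[\rm(ii)] $\nu=\lambda$ on $\{v>0\}$, and $Sv\leqslant\nu$ on $\{v=0\}$;
\item[\rm(iii)] $\cA_nf\leqslant\lambda+v/n$ for all $n\geqslant1$.
\end{enumerate}
In particular, $\lambda\,\mu\{f^*>\lambda\}\leqslant\int f\,\dd\mu$.
\end{lemma}

\begin{proof}
The map $v\mapsto(f+Sv-\lambda)_+$ sends $L^1$ to itself and has Lipschitz constant at most $\e^{-\ve}<1$. Let $v$ be its fixed point and $\nu:=\min\{f+Sv,\lambda\}$. Then (ii) is clear, and
\[
f=\nu+v-Sv .
\]
Integrating this identity gives (i). Applying $S^j$ to it and summing over $j<n$ gives $n\cA_nf\leqslant n\lambda+v$, which is (iii). By (iii), $\{f^*>\lambda\}\subset\{v>0\}$, and by (i) and (ii), $\lambda\mu\{v>0\}\leqslant\int f\,\dd\mu$.
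\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\alpha$ be a $k$-form in $L^2\cap L^p$. Put $u:=G\alpha$, $F:=\cE(u)\in L^1$ and $\theta:=78\,\e^{2A}$.

\medskip\noindent
(a) (\emph{The distribution inequality}) Fix $\lambda>0$, and let $v,\nu$ be given by Lemma \ref{fill} for $f:=(F-\lambda)_+$. We claim that
\begin{equation}\label{level}
\lambda^2\,\mu\big\{|\nabla u|^2>\theta\lambda\big\}\leqslant b\int|\alpha|^2\,\nu\,\dd\mu .
\end{equation}
Split $\alpha$ into $\alpha_1:=\alpha\one_{\{v>0\}}$ and $\alpha_2:=\alpha\one_{\{v=0\}}$. Put $u_i:=G\alpha_i$ and $F_1:=\cE(u_1)$. For every $j\geqslant0$,
\[
u=u_1+Q^ju-Q^ju_1+(u_2-Q^ju_2).
\]
Apply \eqref{smooth} to the two middle terms and \eqref{rest} to the last. The Cauchy--Schwarz inequality, with $1+2+2+8=13$, gives
\[
|\nabla u|^2\leqslant13\,\e^{2A}\big(F_1+S^jF+S^jF_1+j\,S|\alpha_2|^2\big).
\]
Average this over $0\leqslant j<n$. Since $\cA_nF\leqslant\lambda+\cA_nf\leqslant2\lambda+v/n$ by Lemma \ref{fill}(iii), we get
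\[
|\nabla u|^2\leqslant13\,\e^{2A}\Big(2F_1^*+2\lambda+\frac vn+(n-1)\,S|\alpha_2|^2\Big).
\]
Outside one null set this holds for all $n\geqslant1$. At each point $x$ we may therefore choose $n$ with $n-1\leqslant v(x)/\lambda<n$, and obtain
\[
|\nabla u|^2\leqslant13\,\e^{2A}\Big(2F_1^*+3\lambda+\frac v\lambda\,S|\alpha_2|^2\Big).
\]
Hence $|\nabla u|^2\leqslant\theta\lambda$ unless $F_1^*>\lambda$ or $v\,S|\alpha_2|^2>\lambda^2$. For the first of these two sets, the maximal inequality, \eqref{norms} and Lemma \ref{fill}(ii) give
\[
\lambda^2\mu\{F_1^*>\lambda\}\leqslant\lambda\int F_1\,\dd\mu\leqslant b\lambda\|\alpha_1\|_2^2=b\int_{\{v>0\}}|\alpha|^2\nu\,\dd\mu .
\]
For the second, Chebyshev's inequality, the symmetry of $S$ and Lemma \ref{fill}(ii) give
\[
\lambda^2\mu\big\{v\,S|\alpha_2|^2>\lambda^2\big\}\leqslant\int v\,S|\alpha_2|^2\,\dd\mu=\int|\alpha_2|^2\,Sv\,\dd\mu\leqslant\int_{\{v=0\}}|\alpha|^2\nu\,\dd\mu .
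\]
As $b\geqslant1$, adding the two bounds proves \eqref{level}.

\medskip\noindent
(b) (\emph{Integration in $\lambda$}) Let $\gamma>0$. Since $|\alpha|^2\leqslant\gamma\lambda+(|\alpha|^2-\gamma\lambda)_+$, inequality \eqref{level} and Lemma \ref{fill}(i) yield
\[
\lambda\,\mu\big\{|\nabla u|^2>\theta\lambda\big\}\leqslant b\gamma\int(F-\lambda)_+\,\dd\mu+b\int(|\alpha|^2-\gamma\lambda)_+\,\dd\mu .
\]
Put $q:=p/2>1$, multiply by $\lambda^{q-2}$ and integrate over $\lambda>0$. Using
$\int_0^\infty\lambda^{q-2}(s-\gamma\lambda)_+\,\dd\lambda=\frac{\gamma^{1-q}s^q}{q(q-1)}$ for $s\geqslant0$, we find
\[
\|\nabla u\|_p^p\leqslant\frac{b\,\theta^q}{q-1}\Big(\gamma\int F^q\,\dd\mu+\gamma^{1-q}\|\alpha\|_p^p\Big).
\]
By \eqref{norms}, $\int F^q\,\dd\mu\leqslant2^q\big(\|\nabla u\|_p^p+c^p\|\alpha\|_p^p\big)<\infty$. With the choice $\gamma:=\frac{q-1}{2b(2\theta)^q}$, the term $\|\nabla u\|_p^p$ has coefficient $1/2$ on the right and can be absorbed. Thus
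\[
\|\nabla G\alpha\|_p\leqslant B_1\|\alpha\|_p,
\]
where $B_1$ depends only on $p,A,b,c$. In particular, it is independent of $\ve$ and of $\sigma\geqslant\sigma_1$.

As $\ve\downarrow0$, the spectral theorem gives $\sqrt L\,G\alpha=\phi(\ve\sqrt L)\alpha\to\alpha$ in $L^2$. By \eqref{L2}, $\nabla G\alpha\to\T^{(k)}_{\mu,\sigma}\alpha$ in $L^2$. Fatou's lemma along a subsequence, and the density of $L^2\cap L^p$ in $L^p$, show that $\|\T^{(k)}_{\mu,\sigma}\|_{p\to p}\leqslant B_1$ for all $\sigma\geqslant\sigma_1$.

\medskip\noindent
(c) (\emph{The remaining values of $\sigma$}) Let $A+1\leqslant\sigma<\sigma_1$. Then
\[
\T^{(k)}_{\mu,\sigma}-\T^{(k)}_{\mu,\sigma_1}=\frac1{\sqrt\pi}\int_0^\infty\big(\e^{-\sigma t}-\e^{-\sigma_1t}\big)\nabla P_t^{(k)}\,\frac{\dd t}{\sqrt t}.
\]
The first bound in \eqref{GE} gives $\|\nabla P_t^{(k)}\|_{p\to p}\leqslant\e^{A+At}t^{-1/2}$. So the norm of the difference on $L^p$ is at most
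\[
\e^A\int_0^\infty\big(\e^{-t}-\e^{-(\sigma_1-A)t}\big)\frac{\dd t}t=\e^A\log(\sigma_1-A).
\]
The theorem follows with $B:=B_1+\e^A\log(\sigma_1-A)$.\qed

\begin{remark}
The same argument gives the theorem of \cite{CDLY}. Let $k=0$ and suppose that $|\nabla P_tf|^2\leqslant C_0P_t|\nabla f|^2$. Then also $2t|\nabla P_tf|^2\leqslant C_0P_t|f|^2$; see the proof of \cite[Lemma 2.1]{CDLY}. For any $\sigma>0$, take $\cE(u):=|\nabla u|^2$ and $S:=Q$. Steps (a) and (b) then hold with $b=1$ and with $C_0$ in place of $\e^{2A}$, and $\|u\|_p$ no longer enters the estimate. The resulting bound is independent of $\sigma$, and one lets $\sigma\downarrow0$.
\end{remark}

\section{\texorpdfstring{$L^p$}{Lp}-boundedness under curvature conditions}\label{s4}

\subsection{Proof of Theorem \ref{curv}}

Condition {\bf(C)} contains \eqref{Kato} with $V_k=U$, and it implies \eqref{GE} by Proposition \ref{grad} below. So the first assertion follows from Theorem \ref{main}.

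Suppose that {\bf(C)} holds for $k=1$. Then $\Ric_h\geqslant-U$, which is {\bf(C)} for $k=0$. Since $\dd$ intertwines $\Delta_\mu$ and $\Delta_\mu^{(1)}$, we have, as in \cite{GP},
\[
\Hess(\Delta_\mu+\sigma)^{-1}=\T^{(1)}_{\mu,\sigma}\circ\T^{(0)}_{\mu,\sigma}.
\]
Both factors are bounded on $L^p$. Applying this identity to $(\Delta_\mu+\sigma)f$ gives \eqref{CZ}.\qed

\subsection{Derivative estimates}

In \cite{CTW}, \eqref{GE} is derived from Bismut-type formulas. We use instead Bernstein's classical method, together with the usual $L^2$ comparison principle.

\begin{lemma}\label{comp}
Let $W\in\mathcal K$ be continuous. Suppose that $\psi\in C([0,\infty);L^2)\cap W^{1,2}_{\rm loc}((0,\infty)\times M)$ satisfies $(\partial_t+\Delta_\mu)\psi\leqslant W\psi$ weakly. Then $\psi_t\leqslant P_t^W\psi_0$.
\end{lemma}

\begin{proof}
Put $\varphi_t:=(\psi_t-P_t^W\psi_0)_+$, so that $\varphi_0=0$. Let $\chi$ be a compactly supported Lipschitz function. Test the inequality for $\psi_t-P_t^W\psi_0$ with $\chi^2\varphi$ and use \eqref{form}:
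\[
\frac12\frac{\dd}{\dd t}\|\chi\varphi\|_2^2\leqslant-\|\nabla(\chi\varphi)\|_2^2+\int\big(|\nabla\chi|^2+W\chi^2\big)\varphi^2\,\dd\mu
\leqslant c\|\chi\varphi\|_2^2+\|\nabla\chi\|_\infty^2\|\varphi\|_2^2 .
\]
Since $M$ is complete, we can let $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$. Gronwall's lemma gives $\varphi=0$.
\end{proof}

\begin{proposition}\label{grad}
Condition {\bf(C)} implies \eqref{GE}, with $A$ depending only on the Kato data of $U$.
\end{proposition}

\begin{proof}
We may replace $U$ by the smallest non-negative function satisfying the three inequalities in {\bf(C)}, and this function is continuous. Let $\eta\in\Omega_0^{(k)}$ and $u:=P_t^{(k)}\eta$. By interior parabolic regularity, $u$ and $\nabla u$ have one time derivative and two space derivatives in $L^r_{\rm loc}$ for all $r<\infty$. This is enough for the computation below.

For a non-decreasing Lipschitz function $\tau\colon[0,\infty)\to[0,1]$, put
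\[
\Phi:=|u|^2+\tau(t)|\nabla u|^2,\qquad \Gamma:=|\nabla u|^2+\tau(t)|\nabla^2u|^2 .
\]
The Weitzenb\"ock formula, \eqref{comm} and {\bf(C)} give
\begin{align*}
(\partial_t+\Delta_\mu)|u|^2&\leqslant-2|\nabla u|^2+2U|u|^2,\\
(\partial_t+\Delta_\mu)|\nabla u|^2&\leqslant-2|\nabla^2u|^2+2U|\nabla u|^2+2U|u|\,|\nabla u| .
\end{align*}
Since $2\tau|u|\,|\nabla u|\leqslant\Phi$, it follows that $(\partial_t+\Delta_\mu)\Phi\leqslant(\tau'-2)\Gamma+3U\Phi$. Also $|\nabla\Phi|^2\leqslant4\Phi\Gamma$. Hence, for $s\in[\frac12,1)$ and $\delta>0$,
\[
(\partial_t+\Delta_\mu)(\Phi+\delta)^s\leqslant s(\Phi+\delta)^{s-1}(\tau'+2-4s)\Gamma+3U(\Phi+\delta)^s .
\]
If $\tau'\leqslant4s-2$, we let $\delta\downarrow0$ and obtain $(\partial_t+\Delta_\mu)\Phi^s\leqslant3U\Phi^s$ weakly. Suppose moreover that $\Phi^s\in C([0,\infty);L^2)$. Then Lemma \ref{comp}, H\"older's inequality in the Feynman--Kac formula, and \eqref{khas} give
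\begin{equation}\label{Phi}
\Phi_t^s\leqslant P_t^{3U}(\Phi_0^s)\leqslant\big(P_t^{3U/(1-s)}1\big)^{1-s}(P_t\Phi_0)^s\leqslant\big(C\e^{Ct}P_t\Phi_0\big)^s,
\end{equation}
where $C$ depends only on $s$ and the Kato data of $U$. We apply this twice. Note that \eqref{L2}, which uses only \eqref{Kato}, gives $\Phi^{1/2}\in C([0,\infty);L^2)$ for every $\tau$.

\smallskip
(a) (\emph{Second bound in \eqref{GE}}) Take $\tau\equiv1$ and $s=\frac12$. Then \eqref{Phi} reads $\cE(u)\leqslant C\e^{Ct}P_t\cE(\eta)$, which gives the second bound. It also shows that $\cE(u)$ is bounded on $[0,T]\times M$ for every $T>0$.

\smallskip
(b) (\emph{First bound in \eqref{GE}}) Take $\tau(t)=\min\{t,1\}$ and $s=\frac34$. By (a), $\Phi$ is bounded on $[0,T]\times M$, so $\Phi^{3/4}\in C([0,\infty);L^2)$. Now \eqref{Phi} gives $\min\{t,1\}|\nabla u|^2\leqslant C\e^{Ct}P_t|\eta|^2$. Since $t\leqslant\e^t\min\{t,1\}$, the first bound follows.
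\end{proof}

\end{document}
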